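\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Sharp extension inequalities for spheres in finite fields]{Sharp extension inequalities for all spheres of nonzero radius in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal constant and all maximizers of the $L^2\to L^4$ extension inequality for every non-degenerate quadric $\{Q=j\}\subset\F_q^d$ with $j\neq0$, for all $d\geq2$ and all odd $q$. Constant functions are maximizers, with exactly one family of exceptions: if $d=3$, the surface contains lines and $q\geq9$, then the maximizers are supported on a pair of antipodal lines. For $d\geq4$ and all odd $q$, we prove that multiples of characters are the only $L^2\to L^p$ maximizers for every real $p\geq4$. We also settle the $L^2\to L^4$ problem for the cone in $\F_q^3$ with the origin included.
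\end{abstract}

\maketitle

\section{Introduction}
The finite field restriction problem of Mockenhaupt and Tao \cite{MoTao04} asks when the norm of an extension operator stays bounded as the field grows. For spheres, Iosevich and Koh \cite{IoKoh10} obtained the Stein--Tomas range, and Pham and Xue \cite{PhXu26} recently obtained the optimal $L^2$ range in even dimensions. These estimates do not give the value of the norm.

The first exact values are due to Gonz\'alez-Riquelme and Oliveira e Silva \cite{GoOS24}, who treated low-dimensional paraboloids and certain punctured cones in $\F_q^4$. The remaining punctured cones in $\F_q^4$ were handled by Gonz\'alez-Riquelme and Ismoilov \cite{GoIs26}, the moment curve in \cite{Bi25,Bi26}, and several plane curves, including circles, in \cite{Ro25}.

The work closest to ours is that of Ronda \cite{Ro26}. He proved that constants maximize the $L^2\to L^4$ inequality for $\{Q=j\}\subset\F_q^3$ when $-j\det(Q)$ is a non-square, and for the punctured cone in $\F_q^3$. He also showed that the maximizers have constant modulus. The first result is an analogue of Foschi's theorem \cite{Fo15} on the euclidean $2$-sphere. It leaves out the spheres which contain lines, all higher dimensions, and the phase of the maximizers.

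In this paper, we solve the $L^2\to L^4$ problem for all spheres of nonzero radius. It turns out that Ronda's arithmetic hypothesis cannot simply be dropped, because without it constants are maximizers only for $q\leq7$.

\subsection{Fourier analysis on finite fields}
Let $q$ be an odd prime power, $\chi$ a non-principal additive character of $\F_q$, and $\eta$ the quadratic character, with $\eta(0)=0$. Given $\cS\subset\F_q^d$ with normalized counting measure $\sigma$, and $f:\cS\to\C$, put
\[
(f\sigma)^\vee(x)=\frac1{|\cS|}\sum_{\xi\in\cS}f(\xi)\chi(x\cdot\xi).
\]
We write ${\bf R}^\ast_\cS(2\to p)$ for the least constant in
\[
\norm{(f\sigma)^\vee}_{L^p(\F_q^d,dx)}\leq{\bf R}^\ast_\cS(2\to p)\norm{f}_{L^2(\cS,d\sigma)},
\]
where $dx$ is counting measure. A \emph{maximizer} is a nonzero $f$ for which equality holds. A \emph{character} is a function $\xi\mapsto\chi(x\cdot\xi)$.

Let $Q$ be a non-degenerate quadratic form on $\F_q^d$ and let $j\in\F_q^\times$. The associated \emph{sphere} is $\cS=\{\xi:Q(\xi)=j\}$. Set
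\[
m=\lfloor d/2\rfloor,\qquad \eps=\eta\bigl((-1)^mj^d\det(Q)\bigr),\qquad N=|\cS|,
\]
so that $N=q^{d-1}-\eps q^{m-1}$ for even $d$ and $N=q^{d-1}+\eps q^m$ for odd $d$. Put $c_d=2q-3$ for even $d$ and $c_d=3q-4$ for odd $d$. When $d=3$, the sphere contains lines if and only if $\eps=1$, and we then call it \emph{ruled}.

\subsection{Sharp spheric extension}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cS\subset\F_q^d$ be a sphere, with $d\geq2$ and $q$ odd.
\begin{enumerate}
\item[(i)] Unless $d=3$, $\eps=1$ and $q\geq9$, constant functions are maximizers and
\[
{\bf R}^\ast_\cS(2\to4)^4=\frac{q^{2d-2}}{N^3}\bigl(3N-2q^{d-1}+c_d\bigr).
\]
\item[(ii)] If $d=3$, $\eps=1$ and $q\geq9$, then constant functions are not maximizers and
\[
{\bf R}^\ast_\cS(2\to4)^4=\frac{3q^2}{2(q+1)^2}.
\]
\end{enumerate}
\end{theorem}

The case $d=3$, $\eps=-1$ is \cite[Theorem 1.2]{Ro26}, for which we obtain a new proof, and the circle is treated in \cite{Ro25}. For a ruled sphere, the theorem says that
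\[
{\bf R}^\ast_\cS(2\to4)^4=\max\left\{\frac{q(q^2+6q-4)}{(q+1)^3},\ \frac{3q^2}{2(q+1)^2}\right\}.
\]
The factor $3/2$ comes from antipodal concentration, as in the work of Christ and Shao \cite{ChSh12}. On the euclidean sphere such concentration loses to the constants. Here it wins as soon as $q>8$.

\begin{theorem}\label{thm:max}
The $L^2\to L^4$ maximizers are exactly the following nonzero functions.
\begin{enumerate}
\item[(a)] In case \textnormal{(i)}, with $d\geq3$ and $(d,q,\eps)\neq(3,3,-1)$: the multiples of characters.
\item[(b)] If $d=2$ or $(d,q,\eps)=(3,3,-1)$: the functions for which both $|f(\xi)|$ and $f(\xi)f(-\xi)$ are constant.
\item[(c)] In case \textnormal{(ii)}: the functions
$\chi(x\cdot\xi)\bigl(c_+\one_\ell(\xi)+c_-\one_{-\ell}(\xi)\bigr)$,
where $\ell\subset\cS$ is a line, $x\in\F_q^3$ and $|c_+|=|c_-|$.
\end{enumerate}
\end{theorem}

The quartic inequality also determines the maximizers at larger exponents.

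\begin{theorem}\label{thm:p}
Let $\cS\subset\F_q^d$ be a sphere. Suppose that $d\geq4$, or that $d=3$, $\eps=-1$ and $q\geq81$. Then, for every real $p\geq4$, we have ${\bf R}^\ast_\cS(2\to p)=\norm{\sigma^\vee}_{L^p(\F_q^d,dx)}$, and the maximizers are exactly the nonzero multiples of characters.
\end{theorem}

For the euclidean $2$-sphere, the corresponding statement is due to Oliveira e Silva and Quilodr\'an \cite{OSQ21} for even $p\geq6$, and to Tang and Xu \cite{TaXu26} for real $p>4$. The latter proof also starts from the quartic case, but it differentiates along continuous symmetries, which are not available here. We do not treat $p<4$, nor $p>4$ for the remaining spheres with $d\leq3$.

\subsection{Sharp conic extension}
Whether constants are maximizers for the cone in $\F_q^3$ with its origin was left open in \cite[\S1.3]{Ro26}. In $\F_q^4$ they can fail to be critical points \cite{GoOS24}. Our method answers the question.

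\begin{theorem}\label{thm:cone}
Let $\Gamma=\{Q=0\}\subset\F_q^3$, where $Q$ is non-degenerate and $q$ is odd. Then ${\bf R}^\ast_\Gamma(2\to4)^4=1+q^{-1}-q^{-2}$, and the maximizers are exactly the nonzero multiples of characters.
\end{theorem}

\subsection{Overview of the proofs}
By orthogonality (see \cite[Proposition 2.1]{GoOS24}),
\begin{equation}\label{eq:Phi}
\frac{\norm{(f\sigma)^\vee}_{L^4}^4}{\norm{f}_{L^2(\sigma)}^4}
=\frac{q^d}{|\cS|^2}\,\frac{\Phi(f)}{(\sum_\cS|f|^2)^2},
\qquad
\Phi(f):=\sum_{\xi\in\F_q^d}\Biggl|\sum_{\substack{\zeta_1,\zeta_2\in\cS\\ \zeta_1+\zeta_2=\xi}}f(\zeta_1)f(\zeta_2)\Biggr|^2.
\end{equation}
As in \cite{Fo15,GoIs26,Ro26}, symmetrization reduces the problem to non-negative even functions. Then $\Phi$ is a sum over quadruples with zero sum. Each quadruple splits into two pairs in three ways, and each splitting gives a bound by the AM--GM inequality. The interplay of these splittings is central to \cite{Fo15}, and it also appears in \cite{Ro26}. We use the best of the three bounds for each type of quadruple. This reduces Theorem \ref{thm:main} to a counting inequality of Hall type, proved in Section \ref{sec:generic}. A condition of Hall type was used in a different way for the moment curve in \cite{Bi25}.

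Ruled spheres are treated in Section \ref{sec:ruled}. There the antipodal pairs of points are the edges of a complete graph. We bound $\Phi$ by a quadratic form in the edge weights, which has the eigenvalue $q(q-8)/2$. Theorems \ref{thm:cone}, \ref{thm:max} and \ref{thm:p} are proved in Sections \ref{sec:cone}, \ref{sec:max} and \ref{sec:p}, respectively.

\section{Preliminaries}
We write $B$ for the symmetric bilinear form with $B(\xi,\xi)=Q(\xi)$, and $\Delta=\det(Q)$. Orthogonality refers to $B$, and $\one(\cdot)$ is the indicator of a statement. When $\cS$ is a sphere we replace $Q$ by $Q/j$. Thus $j=1$ and $\eps=\eta((-1)^m\Delta)$.

We use Witt's theorem \cite[Chapter IV, Theorem 3]{Se73}: every isometry between two subspaces of $\F_q^d$ extends to an element of the orthogonal group $O(Q)$. We also need two lemmas.

\begin{lemma}[Theorems 6.26 and 6.27 in \cite{LiNi97}]\label{lem:count}
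A non-degenerate quadratic form in $n$ variables with determinant $D$ takes the value $s$ exactly
\[
\begin{cases}
q^{n-1}+(q\one(s=0)-1)\,q^{(n-2)/2}\,\eta((-1)^{n/2}D), & n\text{ even},\\
q^{n-1}+q^{(n-1)/2}\,\eta((-1)^{(n-1)/2}sD), & n\text{ odd},
\end{cases}
\]
times.
\end{lemma}

\begin{lemma}\label{lem:line}
If $h:\F_q\to[0,\infty)$, then
\[
\sum_{y_1+y_2=y_3+y_4}h(y_1)h(y_2)h(y_3)h(y_4)\leq(q+1)\Bigl(\sum h^2\Bigr)^2-q\sum h^4,
\]
with equality if $h$ is constant.
\end{lemma}
\begin{proof}
The left-hand side is $\sum_s(\sum_yh(y)h(y+s))^2$. The term $s=0$ equals $(\sum h^2)^2$. By Cauchy--Schwarz, the others add up to at most $q\sum_{y\neq y'}h(y)^2h(y')^2$.
\end{proof}

\section{Convolutions}\label{sec:conv}
Let $\cS$ be a sphere. The \emph{parameter} of a pair $(\xi,\zeta)\in\cS^2$ is
\[
t(\xi,\zeta)=Q\Bigl(\frac{\xi+\zeta}2\Bigr)=\frac{1+B(\xi,\zeta)}2,\qquad\text{so that}\qquad t(\xi,-\zeta)=1-t(\xi,\zeta).
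\]
Call the pair \emph{admissible} if $\zeta\neq\pm\xi$, and let $P(t)=P(1-t)$ be the number of admissible pairs with parameter $t$. Admissible pairs are linearly independent, so $O(Q)$ is transitive on those with a given parameter. Put $\alpha=q^{d-2}$ and $\beta=\eps q^{m-1}$. The values of $r_t$ below are also computed in \cite[Proposition 3.2]{Ro26}.

\begin{lemma}\label{lem:conv}
If $u\neq0$ and $Q(u)=t$, then $2u$ has $r_t$ representations as a sum of two points of $\cS$. For even $d$,
\[
r_t=\alpha+\beta\eta(t^2-t)-\beta\one(t=0),\qquad P(t)/N=\alpha+\beta\eta(t^2-t)-\one(t\in\{0,1\}),
\]
and for odd $d$,
\[
r_t=\alpha-\beta\eta(t)+q\beta\one(t\in\{0,1\}),\qquad P(t)/N=\alpha-\beta+(q\beta-1)\one(t\in\{0,1\}).
\]
Moreover, $\Phi(1)=Nq^{d-2}(3N-2q^{d-1}+c_d)$.
\end{lemma}
\begin{proof}
The representations are $(u+z,u-z)$ with $z\in u^\perp$ and $Q(z)=1-t$. If $t\neq0$, apply Lemma \ref{lem:count} to $u^\perp$, which has determinant $t\Delta$ modulo squares. If $t=0$, apply it to $u^\perp/\F_qu$, which has determinant $-\Delta$, and multiply by $q$. Next, writing $\zeta=(2t-1)\xi+z$ shows that $P(t)/N$ counts the nonzero $z\in\xi^\perp$ with $Q(z)=4t(1-t)$. This gives the formulas for $P$.

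Finally, $\Phi(1)=N^2+Nr_1+\sum_tP(t)r_t$ and $\sum_tP(t)=N(N-2)$. Hence
\[
\frac{\Phi(1)}N=N+(N-1)\alpha+Y,\qquad Y=(r_1-\alpha)+\sum_t\frac{P(t)}N(r_t-\alpha).
\]
For even $d$ we have $N=q\alpha-\beta$, $\beta^2=\alpha$ and $\sum_t\eta(t^2-t)=-1$, so $Y=(q-2)\alpha-2\alpha\beta+\beta$. For odd $d$ we have $N=q\alpha+q\beta$ and $q\beta^2=\alpha$, so $Y=(2q-3)\alpha+2q\alpha\beta-q\beta$. The last claim follows.
\end{proof}

By a \emph{quadruple} we always mean $(\xi_1,\xi_2,\xi_3,\xi_4)\in\cS^4$ with $\sum\xi_i=0$. It is \emph{trivial} if two of its entries add up to zero. Its \emph{type} is $(t_1,t_2,t_3)$, where $t_i=t(\xi_1,\xi_{i+1})$. The pair complementary to $(\xi_1,\xi_{i+1})$ also has parameter $t_i$, and
\[
t_1+t_2+t_3=1.
\]
If $\xi_1=\xi_2$ or $\xi_3=\xi_4$, then $t_1=1$ and $t_2=t_3$, so the type is $(1,0,0)$.

Let $n(t_1,t_2,t_3)$ be the number of nontrivial quadruples of a given type. This is a symmetric function. Write $n(t,s)=n(t,s,1-t-s)$ and $L(t)=\sum_sn(t,s)$. When $P(t)>0$, put $\nu(t,s)=n(t,s)/P(t)$.

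\begin{lemma}\label{lem:nu}
We have $L(t)=\rho(t)P(t)$, where $\rho(t)=r_t-2+\one(t=1)$. Moreover, if $d\geq3$ and $(u+u',u-u')$ is an admissible pair with parameter $t$, then:
\begin{enumerate}
\item[(a)] for $t\neq1$, $\nu(t,s)$ is the number of nonzero $z'\in\{u,u'\}^\perp$ with
\[
Q(z')=4s(1-t-s)/(1-t);
\]
\item[(b)] for $t=1$ and $s\neq0$, $\nu(1,s)=q^{d-3}$.
\end{enumerate}
In \textnormal{(a)}, the space $\{u,u'\}^\perp$ has dimension $d-2$. It is non-degenerate with determinant $t(1-t)\Delta$ if $t\neq0$, and it has radical $\F_qu$ if $t=0$.
\end{lemma}
\begin{proof}
An admissible pair $(\xi_1,\xi_2)$ extends to $r_t-2$ nontrivial quadruples. The pairs with $\xi_1=\xi_2$ give a further $N(r_1-1)=P(1)$ of them. This proves the first claim.

We have $u\perp u'$, $Q(u)=t$ and $Q(u')=1-t$. The nontrivial extensions are $\xi_3=-u+z$, $\xi_4=-u-z$, with $z\in u^\perp\setminus\{\pm u'\}$ and $Q(z)=1-t$. The condition $t_2=s$ reads $B(u',z)=2s-1+t$. If $t\neq1$, let $z'$ be the component of $z$ orthogonal to $u'$. This gives (a).

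If $t=1$ and $s\neq0$, then $z$ lies in an affine hyperplane of $u^\perp$. On each line parallel to $u'$ in this hyperplane, $Q$ is a non-constant affine function, so it vanishes exactly once. This gives (b).
\end{proof}

\section{Symmetrization}\label{sec:symm}
The first lemma is the symmetrization of \cite{Fo15}; see also \cite[\S4]{Ro26}. It holds on any set $\cS=-\cS$. Let $f_\sharp(\xi)=\bigl(\frac12|f(\xi)|^2+\frac12|f(-\xi)|^2\bigr)^{1/2}$, which has the same $L^2$ norm as $f$.

\begin{lemma}\label{lem:symm}
We have $\Phi(f)\leq\Phi(f_\sharp)$. Equality holds if and only if $|f|$ is even and the argument of every nonzero product $f(\zeta_1)f(\zeta_2)$ depends only on $\zeta_1+\zeta_2$.
\end{lemma}
\begin{proof}
Let $h=|f|$. The triangle inequality gives $\Phi(f)\leq\Phi(h)$, with equality exactly under the condition on the arguments. Rearranging the equation $\zeta_1+\zeta_2=\zeta_3+\zeta_4$ gives
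\[
\Phi(h)=\sum_\xi\Biggl(\sum_{\zeta_1+\zeta_2=\xi}\frac{h(\zeta_1)h(-\zeta_2)+h(-\zeta_1)h(\zeta_2)}2\Biggr)^2.
\]
Each fraction is at most $f_\sharp(\zeta_1)f_\sharp(\zeta_2)$ by Cauchy--Schwarz. Equality for $\zeta_1=\zeta_2$ forces $h$ to be even.
\end{proof}

From here to the end of Section \ref{sec:cone}, $g$ is non-negative and even, $F=g^2$, and norms of $F$ refer to counting measure. Thus $\Phi(g)$ is the sum of $g(\xi_1)g(\xi_2)g(\xi_3)g(\xi_4)$ over all quadruples. On a sphere, the trivial quadruples contribute
\begin{equation}\label{eq:trivial}
3\sum_{\zeta\neq\pm\xi}F(\xi)F(\zeta)+3\norm F_2^2=3\norm F_1^2-3\norm F_2^2.
\end{equation}
Let $M(t)$ be the mean of $F(\xi)F(\zeta)$ over the admissible pairs with parameter $t$, with $M(t)=0$ if there are none. Since $F$ is even, $M(t)=M(1-t)$.

\begin{lemma}\label{lem:min}
The nontrivial quadruples of type $(t_1,t_2,t_3)$ contribute at most
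\[
n(t_1,t_2,t_3)\min\{M(t_1),M(t_2),M(t_3)\}
\]
to $\Phi(g)$, with equality if $g$ is constant.
\end{lemma}
\begin{proof}
By symmetry, it suffices to prove the bound with $M(t_1)$. We use
\[
g(\xi_1)g(\xi_2)g(\xi_3)g(\xi_4)\leq\tfrac12\bigl(F(\xi_1)F(\xi_2)+F(\xi_3)F(\xi_4)\bigr).
\]
If the type is not $(1,0,0)$, both pairs are admissible. The set of quadruples in question is $O(Q)$-invariant, so all admissible pairs with parameter $t_1$ occur equally often. This gives the bound. For the type $(1,0,0)$, use the splitting corresponding to $t_2$ and the identity $M(0)=M(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the generic case}\label{sec:generic}
In this section we assume $(d,\eps)\neq(3,1)$. If $d=2$, then $r_t\leq2$ and all quadruples are trivial. In that case \eqref{eq:generic} below is \eqref{eq:trivial}, with $\bar\rho=0$. So let $d\geq3$.

For $A\subset\F_q$, write $P(A)=\sum_{t\in A}P(t)$ and $L(A)=\sum_{t\in A}L(t)$. Let $T(A)$ be the number of nontrivial quadruples with $t_1,t_2,t_3\in A$. Put $\bar\rho=L(\F_q)/P(\F_q)$, which is a weighted mean of the numbers $\rho(t)$.

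\begin{proposition}\label{prop:hall}
If $A=1-A$, then $T(A)\leq\bar\rho P(A)$.
\end{proposition}

We first deduce the theorem. The level sets of $M$ satisfy $A=1-A$. By Lemma \ref{lem:min}, the nontrivial quadruples therefore contribute at most
\[
\int_0^\infty T(\{M>\lambda\})\,d\lambda\leq\bar\rho\int_0^\infty P(\{M>\lambda\})\,d\lambda
=\bar\rho\sum_tP(t)M(t)=\bar\rho\bigl(\norm F_1^2-2\norm F_2^2\bigr).
\]
Adding \eqref{eq:trivial}, we obtain
\begin{equation}\label{eq:generic}
\Phi(g)\leq(3+\bar\rho)\norm F_1^2-(3+2\bar\rho)\norm F_2^2,
\end{equation}
with equality for constant $g$. By Cauchy--Schwarz, $\Phi(g)/\norm F_1^2$ is maximal exactly when $g$ is constant. Lemmas \ref{lem:conv} and \ref{lem:symm} and identity \eqref{eq:Phi} now give part (i) of Theorem \ref{thm:main} in this case.

\begin{proof}[Proof of Proposition \ref{prop:hall}]
Let $e(A)=\sum_{t\in A,\,s\notin A}n(t,s)$. Then $T(A)\leq L(A)-e(A)$, so it suffices to prove
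\begin{equation}\label{eq:cut}
|L(A)-\bar\rho P(A)|\leq e(A).
\end{equation}
Neither side changes when $A$ is replaced by its complement, so we may assume $|A|\leq(q-1)/2$. For $t\in A$, put $\nu_A(t)=\sum_{s\notin A}\nu(t,s)$. It is enough to show that
\begin{equation}\label{eq:local}
\sum_{t\in A}P(t)|\rho(t)-\bar\rho|\leq\sum_{t\in A}P(t)\nu_A(t).
\end{equation}
Note that $t\in A$ and $s\notin A$ imply $s\neq t$ and $s\neq1-t$.

\smallskip\noindent\emph{The case $d=3$, $\eps=-1$.}
Here $P(0)=P(1)=0$. We may therefore take complements inside $\F_q\setminus\{0,1\}$, and assume that $A$ lies in this set and $|A|\leq(q-3)/2$. For $t\neq0,1$ we have $\rho(t)=q-2+\eta(t)$, so $|\rho(t)-\bar\rho|\leq2$. By Lemma \ref{lem:nu}, $\nu(t,s)\leq2$ and $\nu(t,1-t)=0$. Hence, for $t\in A$,
\[
\nu_A(t)\geq q-3-2(|A|-1)\geq2.
\]

\smallskip\noindent\emph{The case $d\geq5$.}
By Lemma \ref{lem:conv}, all values of $\rho$ lie in an interval of length $(q+1)q^{m-1}$. For $t\in A$ and $s\notin A$, Lemmas \ref{lem:count} and \ref{lem:nu} give
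\[
\nu(t,s)\geq q^{d-3}-q^{m-1}\geq2q^{m-1}.
\]
Indeed, for $t\neq0,1$ we are counting nonzero vectors with a given value of a non-degenerate form of rank $d-2$. For $t=0$, the count is $q$ times the number of representations of a nonzero value by a form of rank $d-3$. For $t=1$, it is $q^{d-3}$. There are at least $(q+1)/2$ values of $s$, so $\nu_A(t)\geq(q+1)q^{m-1}$.

\smallskip\noindent\emph{The case $d=4$.}
Now $|\rho(t)-(q^2-2)|\leq q$ for all $t$, and $\rho(1)=q^2-1$. Let $t\in A\setminus\{0,1\}$. If the plane in Lemma \ref{lem:nu}(a) is hyperbolic, then $\nu(t,s)\geq q-1$ for all $s$. Otherwise $\nu(t,s)=q+1$ for $s\neq0,1-t$. In both cases
\[
\nu_A(t)\geq(q^2-1)/2.
\]
If $q=3$, the only nonempty choice is $A=\{2\}$, and $\rho$ takes only the values $7-3\eps$ and $8$. Thus $|\rho(2)-\bar\rho|\leq4\leq\nu_A(2)$.

If $q\geq5$, then $\nu_A(t)\geq2q\geq|\rho(t)-\bar\rho|$ for $t\neq0,1$. It remains to treat $t=0$ and $t=1$ together, when they belong to $A$. We have $P(0)=P(1)$, and
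\[
|\rho(0)-\bar\rho|+|\rho(1)-\bar\rho|\leq3q+1,\qquad \nu_A(1)\geq q(q+1)/2.
\]
This suffices for $q\geq7$. If $q=5$, then $A=\{0,1\}$ and $\nu(0,0)=\nu(0,1)=4$. So $\nu_A(0)=\rho(0)-8\geq10$, which again gives \eqref{eq:local}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: ruled spheres}\label{sec:ruled}
Now let $d=3$ and $\eps=1$, so that $N=q(q+1)$. For $t\neq0,1$, we have $P(t)=G:=q(q^2-1)$ and $\rho(t)=q-2-\eta(t)$.

\subsection{Geometric structure}
There are $q+1$ isotropic directions $a$. For each of them, $\Lambda_a:=\cS\cap a^\perp$ has $r_0=2q$ points. It is the disjoint union of two lines $\ell_a$ and $-\ell_a$ with direction $a$, and every line in $\cS$ arises in this way.

For $\xi\in\cS$, the plane $\xi^\perp$ is hyperbolic, so $\xi$ lies in exactly two of the sets $\Lambda_a$. Two of these sets share at most one antipodal pair, and there are $\binom{q+1}2$ antipodal pairs. Hence the pairs $\{\pm\xi\}$ correspond bijectively to the edges of the complete graph on the isotropic directions. The set $\Lambda_a$ corresponds to the star at $a$. Two points lie in a common $\Lambda_a$ if and only if their parameter is $0$ or $1$, because $\xi\pm\zeta$ is then isotropic and orthogonal to both for a suitable sign.

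Give the edge $e=\{\pm\xi\}$ the weight $y_e=2F(\xi)$. Let $\cE$, $\cA$ and $\cD$ be the sums of $y_ey_{e'}$ over ordered pairs of equal, adjacent and disjoint edges, respectively. Then
\[
\cE+\cA+\cD=\norm F_1^2,\qquad \cD=G\sum_{t\neq0,1}M(t).
\]
We divide the quadruples into three classes:
\begin{enumerate}
\item[(I)] those contained in some $\Lambda_a$;
\item[(II)] the trivial ones not in (I);
\item[(III)] the nontrivial ones with $t_1t_2t_3\neq0$.
\end{enumerate}
To see that this is a partition, note that $\nu(t,1-t)=0$ for $t\neq0,1$. So a nontrivial quadruple outside (III) has type $(1,0,0)$, up to order. Then $\xi_1+\xi_3$ and $\xi_1+\xi_4$ are nonzero, isotropic and orthogonal to each other. They therefore have a common direction $a$, which is orthogonal to $\xi_1$, and the quadruple lies in $\Lambda_a$. Conversely, a quadruple in (I) has all $t_i\in\{0,1\}$, so it is not in (III).

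\subsection{Mass transport}
A quadruple in $\Lambda_a$ has two entries on each line. By Lemma \ref{lem:line}, these quadruples contribute at most
\[
\frac32\Bigl[(q+1)\Bigl(\sum_{e\ni a}y_e\Bigr)^2-q\sum_{e\ni a}y_e^2\Bigr].
\]
When we sum over $a$, the quadruples inside a single edge $e$ are counted twice, and they contribute $\frac32y_e^2$. So class (I) contributes at most $\frac32(q+1)\cA+\frac32\cE$. Class (II) contributes $3\cD$.

In class (III), some $t_i$ differs from $1$. Lemma \ref{lem:nu}(a) then gives
\begin{equation}\label{eq:nsplit}
n(t_1,t_2,t_3)=G\bigl(1+\eta(-t_1t_2t_3)\bigr).
\end{equation}
We bound the minimum in Lemma \ref{lem:min} by the mean of $M(t_i)$ over the indices with $t_i\neq1$. If we took the mean over all three indices, $M(t)$ would have the coefficient $G\rho(t)$. The two means differ only for the types $(1,t,-t)$ and their permutations, for which $n=2G$. These raise the coefficient of $M(t)$ by $2G$ if $t\neq-1$, and by $4G$ if $t=-1$. Thus class (III) contributes at most
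\begin{equation}\label{eq:w}
G\sum_{t\neq0,1}w(t)M(t),\qquad w(t)=q-\eta(t)+2\cdot\one(t=-1).
\end{equation}

We claim that class (III) contributes at most $w^\ast\cD$, where
\[
w^\ast=q+\frac3{q-2}\ \ (q\leq7),\qquad w^\ast=10\ \ (q=9),\qquad w^\ast=13\ \ (q=11),\qquad w^\ast=q+3\ \ (q\geq13).
\]
For $q=3$ and $q=5$, $w$ is identically $6$. For $q=9$ and $q\geq13$, we have $w\leq w^\ast$; note that $-1$ is a square in $\F_9$. For $q=11$, we have $w(-1)=14$, all other values are at most $12$, and $M(-1)=M(2)$.

For $q=7$, we have $M(2)=M(6)$ and $M(3)=M(5)$, so \eqref{eq:w} equals
\[
G\bigl(16M(2)+16M(3)+6M(4)\bigr).
\]
The permutations of the types $(1,3,4)$ and $(1,2,5)$ account for $G(6M(3)+6M(4))$ and $G(6M(2)+6M(5))$ in this sum. By Lemma \ref{lem:min}, we may replace these two terms by
\[
G\bigl(\tfrac{22}5M(3)+\tfrac{38}5M(4)\bigr)\qquad\text{and}\qquad G\bigl(\tfrac{26}5M(2)+\tfrac{34}5M(5)\bigr).
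\]
The total becomes $\frac{38}5G(2M(2)+2M(3)+M(4))=w^\ast\cD$, and the claim is proved.

With $W=w^\ast+3$, we conclude that
\begin{equation}\label{eq:ruled}
\Phi(g)\leq W\cD+\tfrac32(q+1)\cA+\tfrac32\cE.
\end{equation}
For $q\leq7$, every step is an equality when $g$ is constant.

\subsection{The spectrum}
The space of real edge weights is the orthogonal sum of three subspaces: the constants; the weights $y_{ab}=z_a+z_b$ with $\sum_az_a=0$; and the weights whose sum over every star vanishes. On these subspaces, in this order, the quadratic forms $\cA$ and $\cD$ have eigenvalues
\[
\cA:\quad 2(q-1),\ \ q-3,\ \ -2;\qquad\qquad \cD:\quad \tbinom{q-1}2,\ \ -(q-2),\ \ 1.
\]

\subsection*{The case $q\leq7$}
Here $W=(q^2+q-3)/(q-2)$. On the second and third subspaces, the right-hand side of \eqref{eq:ruled} has eigenvalues
\[
\frac{q(q-8)}2<0\qquad\text{and}\qquad W-3q-\frac32<0.
\]
For fixed $\norm F_1$, it is therefore maximal exactly when $F$ is constant. This completes the proof of part (i).

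\subsection*{The case $q\geq9$}
The form $(q-1)\cE+\frac2{q-2}\cD-\cA$ has eigenvalues $0$, $0$ and $q+1+\frac2{q-2}$, so it is non-negative. Adding $\frac32$ times this form to \eqref{eq:ruled} gives
\[
\Phi(g)\leq\frac{3q}2\norm F_1^2-\Bigl(\frac{3q}2-W-\frac3{q-2}\Bigr)\cD.
\]
The factor in parentheses is $\frac1{14}$ for $q=9$ and $\frac16$ for $q=11$. For $q\geq13$ it is $\frac q2-6-\frac3{q-2}>0$. Hence $\Phi(g)\leq\frac{3q}2\norm F_1^2$. This bound is attained, since $\Phi(\one_{\Lambda_a})=6q^3$.

Conversely, equality forces $\cD=0$ and $\cA=(q-1)\cE$, so that $\norm F_1^2=q\cE$. The edges in the support of $y$ meet pairwise. They lie in a star or a triangle, so there are at most $q$ of them. By Cauchy--Schwarz there are exactly $q$, and their weights are equal. Thus \emph{equality holds only for multiples of $\one_{\Lambda_a}$}. By Lemma \ref{lem:symm} and \eqref{eq:Phi}, this proves part (ii). \qed

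\section{Proof of Theorem \ref{thm:cone}}\label{sec:cone}
Rescale $Q$ so that $-\Delta$ is a square. The cone $\Gamma$ has $q^2$ points and is the union of $q+1$ lines through the origin, its \emph{generators}.

We adapt the earlier notation. A pair is now admissible if it is linearly independent, and its parameter is $t=Q(\frac{\xi+\zeta}2)=\frac12B(\xi,\zeta)\neq0$. For each $t\neq0$ there are $G=q(q^2-1)$ such pairs, and they form one $O(Q)$-orbit. We have $M(t)=M(-t)$, and $r_t=q-\eta(t)$ by Lemma \ref{lem:count}. Let $\cD=G\sum_{t\neq0}M(t)$ be the sum of $F(\xi)F(\zeta)$ over the admissible pairs.

If two entries of a quadruple are linearly dependent and have nonzero sum, then all four lie on one generator. The quadruples therefore fall into three classes.

Those contained in a generator contribute $\sum_\ell\Phi(g\one_\ell)-qF(0)^2$, where $\ell$ runs over the generators. By Lemma \ref{lem:line}, this is at most
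\begin{multline*}
(q+1)\bigl(\norm F_1^2-\cD+qF(0)^2\bigr)-q\bigl(\norm F_2^2+qF(0)^2\bigr)-qF(0)^2\\
=(q+1)\bigl(\norm F_1^2-\cD\bigr)-q\norm F_2^2.
\end{multline*}
The other trivial quadruples contribute $3\cD$.

The remaining quadruples have pairwise independent entries, and the proof of Lemma \ref{lem:min} applies to them. Exactly $L(t)=G(q-2-\eta(t))$ of them have $t_1=t$. We claim that they contribute at most $(q-2)\cD$.

If $\eta(-1)=-1$, bound each minimum by the mean of the three values. The claim follows from $M(t)=M(-t)$.

If $\eta(-1)=1$, then $\Delta$ is a square. The Gram determinant of $\xi_1,\xi_2,\xi_3$ is $16t_1t_2t_3\neq0$, so either none or two of the $t_i$ are non-squares. In the first case, use the mean. In the second, give weight $\theta=\frac{q-2}{3(q-1)}$ to each non-square and $1-2\theta$ to the square. For a non-square $t$, the coefficient of $M(t)$ is then $3\theta L(t)=G(q-2)$. All squares have the same coefficient, by dilation invariance, and the coefficients add up to $\sum_tL(t)=G(q-1)(q-2)$. So every coefficient equals $G(q-2)$, which proves the claim.

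Altogether,
\[
\Phi(g)\leq(q+1)\norm F_1^2-q\norm F_2^2\leq\bigl(q+1-q^{-1}\bigr)\norm F_1^2,
\]
with equality throughout if and only if $g$ is constant. This gives the sharp constant.

By Lemma \ref{lem:symm}, a maximizer $f$ has constant modulus, and $f(\zeta_1)f(\zeta_2)$ depends only on $\zeta_1+\zeta_2$. Normalize $f(0)=1$. Then $f$ is an additive character on each generator. Any three generators are linearly independent. After multiplying by a character of $\F_q^3$, we may thus assume that $f=1$ on three of them. Every $\xi\in\Gamma$ is a sum $\xi_1+\xi_2+\xi_3$ of points on these three generators, and $f(\xi)f(-\xi_1)=f(\xi_2)f(\xi_3)$ gives $f(\xi)=1$. \qed

\section{Maximizers: proof of Theorem \ref{thm:max}}\label{sec:max}
By Sections \ref{sec:symm}--\ref{sec:ruled}, a nonzero $f$ is a maximizer if and only if two conditions hold. First, $|f|$ is a multiple of $\one_\cS$ in case (i), or of some $\one_{\Lambda_a}$ in case (ii). Second, on the support of $f$,
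\begin{equation}\label{eq:freiman}
\zeta_1+\zeta_2=\zeta_3+\zeta_4\quad\Longrightarrow\quad f(\zeta_1)f(\zeta_2)=f(\zeta_3)f(\zeta_4).
\end{equation}

In part (b), all quadruples are trivial, since $\rho(2)=0$ when $(d,q,\eps)=(3,3,-1)$. So \eqref{eq:freiman} only says that $f(\xi)f(-\xi)$ is constant.

In part (c), \eqref{eq:freiman} shows that $f(\zeta+z)/f(\zeta)$ does not depend on $\zeta\in\Lambda_a$, for $z\in\F_qa$. This quotient is a character of $\F_qa$, so $f$ has the stated form. Conversely, every such $f$ satisfies \eqref{eq:freiman}, because both sides of the equation contain the same number of points of $\ell$.

We turn to part (a). Multiplying by a constant, we may write $f=e^{2\pi i\phi}$ with $\phi:\cS\to\R/\Z$ odd. Then $\sum_i\phi(\xi_i)=0$ for every quadruple. For a vector $v$ with $Q(v)\neq0$ and $s\in\F_q$, put $R(s)=1-s^2Q(v)$ and
\[
H_v(s)=\phi(w+sv)-\phi(w-sv),\qquad\text{where }w\in v^\perp\text{ and }Q(w)=R(s).
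\]
Such a $w$ exists, and by \eqref{eq:freiman} its choice is irrelevant. The function $H_v$ is odd.

Let $\mathcal V$ be the set of all $v$ with $Q(v)\neq0$, except when $(d,q,\eps)=(3,5,-1)$. In that case, let $\mathcal V$ consist of the $v$ for which $Q(v)$ is a non-square.

\begin{lemma}\label{lem:additive}
For $v\in\mathcal V$, the function $H_v$ is additive.
\end{lemma}
\begin{proof}
Write $H=H_v$. Let $s_1+s_2+s_3+s_4=0$ and $R_i=R(s_i)$. Say that $(s_i)$ \emph{closes} if there are $w_i\in v^\perp$ with $Q(w_i)=R_i$ and $\sum w_i=0$. In that case, the two quadruples $(w_i+s_iv)$ and $(w_i-s_iv)$ give $\sum H(s_i)=0$. Additivity is this relation for $s_4=0$.

Suppose that $d\geq4$, and fix $z\in v^\perp$ with $Q(z)\neq0$. The equations $Q(w_1)=R_1$ and $Q(z-w_1)=R_2$ prescribe $B(w_1,z)$ and the value of $Q$ on the component of $w_1$ in $\{v,z\}^\perp$. This space is non-degenerate of dimension at least $2$, so there is a solution. Thus we can arrange $w_1+w_2=z$, and likewise $w_3+w_4=-z$. Every $(s_i)$ closes.

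Suppose that $d=3$ and $\eta(Q(v))=\eps$. Then $v^\perp$ is hyperbolic, and we take coordinates in which $Q(b,c)=bc$. If $R_1=R_2$, we can arrange $w_1+w_2=0$. If $R_1\neq R_2$, then $w_1=(b,R_1/b)$ and $w_2=-(b,R_2/b)$ have sum $(0,1)$ for $b=R_1-R_2$. Hence $(s_i)$ closes unless exactly three of the $R_i$ coincide. When $s_4=0$, this leaves only the case $s_1=s_2=s_3=s\neq0$ in characteristic $3$.

In that case, if $q>3$, take $s'\notin\F_3s$ and add the relations $H(s'+(i+1)s)=H(s'+is)+H(s)$ for $i=0,1,2$. This gives $3H(s)=0$, as required. If $q=3$, then $\eps=1$, so $Q(v)=1$ and $R(s)=0$. The vectors $(1,0)$, $(0,-1)$, $(0,-1)$, $(-1,-1)$ then show that $(s,s,s,0)$ closes.

Finally, suppose that $d=3$ and $\eta(Q(v))=-\eps$, so that $v^\perp$ is anisotropic. If $R_i\neq0$, the circle $C_i=\{w\in v^\perp:Q(w)=R_i\}$ has $q+1$ points. A nonzero vector has at most two representations in $C_1+C_2$, and the zero vector has at most $q+1$. Therefore $|C_1+C_2|>q^2/2$. It follows that $C_1+C_2$ meets $-(C_3+C_4)$, so $(s_i)$ closes whenever all $R_i\neq0$. If $\eps=1$, then $R$ never vanishes and we are done.

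If $\eps=-1$, then $q\geq7$, and we may rescale $v$ so that $Q(v)=1$. Let $X=\F_q\setminus\{\pm1\}$. By what we have shown, $\lambda(h):=H(s+h)-H(s)$ does not depend on the choice of $s$ with $s,s+h\in X$. Since $q>6$, for any $h,h'$ there is $s$ with $s,s+h,s+h+h'\in X$. So $\lambda$ is additive, and $H=\lambda$ on $X$ because $0\in X$.

Since $\rho(t)\geq q-3>0$ for $t\neq0,1$, there is a nontrivial quadruple with $\xi_1=v$. As $P(0)=P(1)=0$, the numbers $s_i=B(v,\xi_i)$ lie in $X$ for $i=2,3,4$. Thus $(1,s_2,s_3,s_4)$ closes, and $H(1)=\lambda(1)$. Since $H$ is odd, $H=\lambda$ everywhere.
\end{proof}

The set $\mathcal V$ contains an orthogonal basis $e_1,\dots,e_d$. In the exceptional case this holds because $Q$ is equivalent to twice a sum of three squares. Reflecting $\xi=\sum s_ie_i$ in one coordinate at a time, we find
\[
2\phi(\xi)=\phi(\xi)-\phi(-\xi)=\sum_iH_{e_i}(s_i)=:\psi(\xi),
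\]
where $\psi$ is additive on $\F_q^d$.

Replace $\phi(\xi)$ by $\phi(\xi)-\psi(\xi/2)$, which amounts to multiplying $f$ by a character. Now $2\phi=0$, and in particular $\phi$ is even. For $v\in\mathcal V$, the new $H_v$ is an additive function on a group of odd order with $2H_v=0$, so it vanishes. Consequently $\phi(\xi)=\phi(\zeta)$ whenever $\xi-\zeta\in\mathcal V$ or $\xi+\zeta\in\mathcal V$.

For an admissible pair with parameter $t$, we have $Q(\xi+\zeta)=4t$ and $Q(\xi-\zeta)=4(1-t)$, and one of these is nonzero. In the exceptional case $t\in\{2,3,4\}\subset\F_5$, and one of them is a non-square. Hence $\phi$ is constant. \qed

\section{Proof of Theorem \ref{thm:p}}\label{sec:p}
The case $p=4$ is contained in Theorems \ref{thm:main} and \ref{thm:max}, so let $p>4$. Let $K=\sigma^\vee-\one_{\{0\}}$, which is real and vanishes at the origin. Put
\[
k=\norm K_\infty,\qquad \mu=\frac{q^d}N,\qquad \kappa=\sum K^4,\qquad \cH=\sum K^4\log\frac1{|K|}.
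\]
If $\norm f_{L^2(\sigma)}=1$, then Plancherel's identity and Theorem \ref{thm:main} give
\begin{equation}\label{eq:moments}
\sum|(f\sigma)^\vee|^2=\mu,\qquad \sum|(f\sigma)^\vee|^4\leq1+\kappa={\bf R}^\ast_\cS(2\to4)^4.
\end{equation}

\begin{lemma}\label{lem:numbers}
Under the hypotheses of Theorem \ref{thm:p},
\[
k\leq\tfrac14,\qquad k^2\mu\leq0.211,\qquad \kappa\leq0.11,\qquad \cH\leq0.14+0.23\kappa.
\]
\end{lemma}
\begin{proof}
For $x\neq0$ we have (see \cite{IoKoh10} or \cite[Lemma 3.1]{Ro26})
\[
N|K(x)|=q^{(d-2)/2}\Bigl|\sum_{r\neq0}\eta(r)^d\chi\Bigl(r+\frac{Q^{-1}(x)}{4r}\Bigr)\Bigr|,
\]
where $Q^{-1}$ is the form given by the inverse matrix. The sum is at most $q-1$ in modulus, and also at most $2\sqrt q$ by Weil's bound \cite{We48}.

Write $N=q^{d-1}(1+\delta)$. If $d\geq4$, then $|\delta|\leq q^{-2}$. Hence $k\leq1/(q+1)$ and $\mu\leq q^3/(q^2-1)$, so $k^2\mu\leq27/128<0.211$. If $d=3$, then $k\leq2/(q-1)$ and $\mu=q^2/(q-1)$. The first two bounds follow.

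Theorem \ref{thm:main} gives $1+\kappa=(1+3\delta+c_dq^{1-d})/(1+\delta)^3$, and so
\[
\kappa\leq c_dq^{1-d}(1+\delta)^{-3}.
\]
For $d=3$ it gives $\kappa=(3q^2-7q+1)/(q-1)^3$. Since $\sum K^2=\mu-1$, Jensen's inequality yields
\[
\cH-0.23\kappa\leq J:=\frac\kappa2\Bigl(\log\frac{\mu-1}\kappa-0.46\Bigr).
\]
The expression $J$ increases with $\mu$, and it increases with $\kappa$ as long as $\kappa\leq0.23(\mu-1)$. We obtain the following upper bounds; in the last two rows, the resulting bound for $J$ decreases with $q$.
\[
\begin{array}{l|c|c|c}
 & \kappa & \mu-1 & J\\ \hline
q=3,\ d\geq4,\ (d,\eps)\neq(4,1) & 0.088 & 19/8 & 0.126\\
q=5,\ d\geq4 & 0.064 & 5 & 0.126\\
q\geq7,\ d\geq4 & 2/q^2 & q & 0.096\\
q\geq81,\ d=3 & 3/(q-1) & q+1 & 0.136
\end{array}
\]

In the remaining case $(d,q,\eps)=(4,3,1)$, the character sum equals $2$ or $-1$. Thus $|K|\in\{\frac14,\frac18\}$ off the origin. Since $\sum K^2=19/8$, these values are taken $24$ and $56$ times. Hence $\kappa=55/512<0.11$, and
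\[
\cH=\tfrac3{32}\log4+\tfrac7{512}\log8<0.159<0.14+0.23\kappa.\qedhere
\]
\end{proof}

Let $f$ be a maximizer with $\norm f_{L^2(\sigma)}=1$, and let $U=(f\sigma)^\vee$. After multiplying $f$ by a character and a unimodular constant, we may assume that
\[
a:=U(0)=\norm U_\infty\in(0,1].
\]
Put $b=\sqrt{1-a^2}$. Since $a=\int f\,d\sigma$, we have to prove that $b=0$.

\subsection{A maximizer is close to a character}
We claim that $b^2<1/10$. Let $\theta=p-4$ and $h=\cH/\kappa\geq\log4$. By maximality and Jensen's inequality,
\[
\norm U_p^p\geq1+\sum|K|^p\geq1+\kappa e^{-\theta h}=1+\kappa-\frac{1-e^{-\theta h}}h\,\cH.
\]
Suppose that $a\leq e^{-z_0}$ and that $|U(x)|\leq e^{-z_1}$ for $x\neq0$, where $z_0,z_1\in[0,h]$. By \eqref{eq:moments} and the convexity of $z\mapsto e^{-\theta z}$ on $[0,h]$,
\begin{align*}
\norm U_p^p&\leq a^4e^{-\theta z_0}+(1+\kappa-a^4)e^{-\theta z_1}\\
&\leq1+\kappa-\frac{1-e^{-\theta h}}h\bigl(a^4z_0+(1+\kappa-a^4)z_1\bigr).
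\end{align*}
Comparing the two estimates, we get
\begin{equation}\label{eq:entropy}
a^4z_0+(1+\kappa-a^4)z_1\leq\cH\leq0.14+0.23\kappa.
\end{equation}
If $b^2\geq3/8$, we may take $z_0=z_1=\frac12\log\frac85>0.23$, which contradicts \eqref{eq:entropy}.

Suppose now that $y:=b^2\in[\frac1{10},\frac38]$. For $x\neq0$, the numbers $U(0)$ and $U(x)$ are the inner products of $f$ with two unit vectors whose inner product is $K(x)$. Hence $a^2+|U(x)|^2\leq1+k$, and $|U(x)|^2\leq y+\frac14$. We take
\[
z_0=\frac12\log\frac1{1-y},\qquad z_1=\frac12\log\frac1{y+1/4}>0.23.
\]
Then \eqref{eq:entropy} gives
\[
(1-y)^2\log\frac1{1-y}+(2y-y^2)\log\frac1{y+1/4}\leq0.28.
\]
On our interval, the first term is increasing, so it exceeds $0.085$. The second term has second derivative
\[
2\log(y+\tfrac14)-\frac{4(1-y)}{y+1/4}+\frac{2y-y^2}{(y+1/4)^2}<0.
\]
It exceeds $0.199$ at both endpoints, and hence throughout. This contradiction proves the claim.

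\subsection{Expansion around the constant function}
Suppose that $0<b^2<1/10$. Write $f=a+bf_1$, where $\int f_1\,d\sigma=0$ and $\norm{f_1}_{L^2(\sigma)}=1$. Let $Z=(f_1\sigma)^\vee$. Then $Z(0)=0$ and $|Z|\leq1$, and $U=aK+bZ$ off the origin.

The real Hessian of $|z|^p$ has norm $p(p-1)|z|^{p-2}$. If $z,w\in\C$ and $|z|+|w|\leq\omega$, Taylor's formula therefore gives
\begin{multline*}
|z+w|^p\leq|z|^p+p|z|^{p-2}\operatorname{Re}(\bar zw)\\
+\frac{p(p-1)}{12}\,\omega^{p-4}\bigl(6|z|^2|w|^2+4|z||w|^3+|w|^4\bigr).
\end{multline*}
We apply this with $z=aK(x)$, $w=bZ(x)$ and $\omega=a/4+b<0.554<e^{-7/12}$. Since $p(p-1)/12\leq e^{7(p-4)/12}$, the factor in front of the last bracket is at most $1$.

The linear terms add up to zero. Indeed, $\xi\mapsto\sum_x|K(x)|^{p-2}K(x)\chi(x\cdot\xi)$ is $O(Q)$-invariant, hence constant on $\cS$, and $f_1$ has mean zero.

By \eqref{eq:moments}, Lemma \ref{lem:numbers} and Cauchy--Schwarz,
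\[
\sum K^2|Z|^2\leq0.211,\qquad \sum|Z|^4\leq1.11,\qquad \sum|K||Z|^3\leq0.484.
\]
Using $b<a/3$, we obtain
\[
\norm U_p^p\leq a^p\norm{\sigma^\vee}_p^p+b^2\bigl(1.266a^2+1.936ab+1.11b^2\bigr)
<a^p\norm{\sigma^\vee}_p^p+b^2(2a^2+b^2).
\]
Finally, $b^2(2a^2+b^2)=1-a^4\leq(1-a^p)\norm{\sigma^\vee}_p^p$. Thus $\norm U_p<\norm{\sigma^\vee}_p$, which contradicts the maximality of $f$. Hence $b=0$, and $f$ is constant. \qed

\end{document}
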